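\documentclass[11pt,a4paper]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemme}[thm]{Lemma}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\newcommand{\Bp}{\mathbf{B}_+}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}
\title{A Nakai-Moishezon criterion for open klt varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a projective variety of klt type, we show that the restricted volume along a subvariety $Z$
tends to zero as one approaches a class whose augmented base locus has $Z$ as a component.
For smooth varieties, this is a theorem of Ein, Lazarsfeld, Musta\c t\u a, Nakamaye and Popa.
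We deduce a Nakai-Moishezon criterion for the quasi-projectivity of a noncomplete variety of
klt type, with no nefness assumption. The main step is an estimate for volumes, localized at
the generic point of $Z$, that is valid on every normal variety.
\end{abstract}

We work over $\mathbb{C}$, and varieties are integral and separated. A normal variety is of klt
type at a point if some neighbourhood $V$ of this point carries an effective $\Q$-divisor
$\Delta$ such that $(V,\Delta)$ is klt.

Let $X$ be a normal projective variety and let $Z$ be a closed subvariety of dimension $d$, with
generic point $\eta$. For a $\Q$-Cartier divisor $D$ on $X$, set
$$\|D^d\cdot Z\|=\sup\ (\pi^*D-B)^d\cdot Z'.$$
Here $\pi:X'\to X$ runs over the normal projective modifications that are isomorphisms over
$\eta$, $Z'$ is the strict transform of $Z$, and $B$ runs over the effective $\Q$-Cartier divisors
not containing $Z'$ such that $\pi^*D-B$ is nef. The supremum of the empty set is $0$.
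The \emph{moving self-intersection} on $Z$ of an $\R$-Cartier divisor $L$ is
$$\langle L^d\cdot Z\rangle=\inf\ \{\|D^d\cdot Z\|\ :\ D \text{ is $\Q$-Cartier and } D-L \text{ is ample}\}.$$
It depends only on the numerical class of $L$, and equals $L^d\cdot Z$ when $L$ is nef.
The augmented base locus $\Bp(L)$ is the intersection of the supports of the effective
$\R$-Cartier divisors $B$ such that $L-B$ is ample. Our main result is:

\begin{thm}\label{main}
Let $L$ be an $\R$-Cartier divisor on a normal projective variety $X$, and let $Z$ be an
irreducible component of $\Bp(L)$, of dimension $d$. If $X$ is of klt type at the generic point
of $Z$, then $\langle L^d\cdot Z\rangle=0$.
\end{thm}

We have not been able to remove the hypothesis on the singularities. What we can prove without it
is stated in Propositions \ref{key} and \ref{points}.

When $L$ is nef, Theorem \ref{main} is Nakamaye's theorem \cite{Nak}, extended to singular
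varieties by Cacciola and Lopez \cite{CL} and, in full generality, by Birkar \cite{Bir}.
When $X$ is smooth and $L$ is arbitrary, it is due to Ein, Lazarsfeld, Musta\c t\u a, Nakamaye and
Popa (\cite{ELMNP2} Theorem 5.7). On a normal variety, Boucksom, Cacciola and Lopez \cite{BCL}
(see \cite{Lop} for real divisors) proved that the restricted volume of $L$ itself vanishes
on $Z$. This does not bound the restricted volumes of nearby classes, which is the content of
Theorem \ref{main}.

If $X$ is only complete, we compute $\langle L^d\cdot Z\rangle$ on a normal projective
modification that is an isomorphism over $\eta$. The choice does not matter, because the pull-back
of an ample divisor by a morphism between two such modifications is the sum of an ample
$\Q$-divisor and of an effective one not containing $Z$. We then have:

\begin{cor}\label{NM}
Let $X$ be a complete normal variety and let $U$ be an open subvariety of klt type. Suppose that
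an $\R$-Cartier divisor $L$ on $X$ satisfies $\langle L^{\dim Z}\cdot Z\rangle>0$ for every closed
subvariety $Z$ of $X$ that meets $U$. Then $U$ is quasi-projective. If $L$ is Cartier, then $L|_U$
is ample.
\end{cor}

Conversely, if $U$ is quasi-projective, an ample divisor on a normal projective compactification
satisfies the hypothesis. For a nef line bundle $L$, and any normal $U$, the criterion is due to
Li, Wang and Xu (\cite{LWX} Theorem 6.1). By Benoist's form of the Chevalley-Kleiman criterion
(\cite{Ben} Corollary 2), it is even enough to find, for each finite subset of $U$, a divisor $L$
with positive moving self-intersection on the subvarieties meeting this subset: our proof puts
the subset in a quasi-projective open subvariety.

Theorem \ref{main} may also be expressed in terms of the restricted volume $\vol_{X|Z}(D)$, which
measures the growth of the image of $H^0(X,mD)\to H^0(Z,mD)$.

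\begin{cor}\label{cont}
Let $L$ be an $\R$-Cartier divisor on a projective variety $X$ of klt type. Then $\Bp(L)$ is the
union of the subvarieties $Z$ with $\langle L^{\dim Z}\cdot Z\rangle=0$. If $Z$ is a component of
$\Bp(L)$, and if $D_i$ are $\Q$-Cartier divisors with $Z\not\subset\Bp(D_i)$ that converge
numerically to $L$, then $\vol_{X|Z}(D_i)\to0$.
\end{cor}

\vspace{1em}

One cannot reduce Theorem \ref{main} to the smooth case by resolving $X$. The exceptional locus
lies in the augmented base locus of every divisor pulled back from $X$, so that the smooth theorem
says nothing about subvarieties of the singular locus. Nor can one argue as in the nef case, by
lifting sections from a thickening of $Z$. Indeed, the base loci of the classes close to $L$ may
meet $Z$ in a way that becomes more and more complicated as one approaches $L$.

We will not lift sections from $Z$ at all. We show instead that if
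$\langle L^d\cdot Z\rangle>0$, then the base locus of $L-\delta A$ along $Z$, for $A$ ample, is of
size $o(\delta)$. The idea is that a base locus of size $\delta$ could be shrunk by a definite
proportion. It comes from the orthogonality estimate of \cite{BDPP} and from \cite{BFJ}, where the
base locus is a divisor. In codimension $c$, the volumes involved are of order $\delta^c$, and the
difficulty is to separate them from the possibly much larger contributions of the rest of the base
locus.

\vspace{1em}

We now fix notation for the proof of Theorem \ref{main}. If $Z=X$, then $L$ is not big and
$\langle L^d\cdot Z\rangle\leq\vol(L)=0$. So we suppose that $Z$ has codimension $c\geq1$. Then
$n=\dim X\geq 2$, since a big divisor on a curve is ample. Up to $\R$-linear equivalence,
$L=\sum a_iD_i$, where the $D_i$ are effective Cartier divisors not containing $Z$. We fix a very
ample divisor $A\geq\sum D_i$ that does not contain $Z$.

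A \emph{model} is a smooth projective variety with a birational morphism to $X$. From now on a
divisor (other than $L$) is a $\Q$-divisor on a model, identified with its pull-backs to higher
models, and $D\leq D'$ means that $D'-D$ is effective. When a prime divisor $\Gamma$ is written
as the last factor of an intersection number, it stands for its strict transform.
``Near $\eta$'' means over some neighbourhood of $\eta$ in $X$. Thus $L$ and $A$ vanish near $\eta$.

A prime divisor $\Gamma$ on a model is \emph{horizontal} if its image in $X$ is $Z$. We then write
$\deg(N_1\cdots N_{c-1}\cdot\Gamma)$ for an intersection number on the generic fibre of
$\Gamma\to Z$. It only depends on the $N_i$ near $\eta$, and for a Cartier divisor $H$ on $X$,
$$H^d\cdot N_1\cdots N_{c-1}\cdot\Gamma=(H^d\cdot Z)\deg(N_1\cdots N_{c-1}\cdot\Gamma).$$
A divisor $P$ is \emph{admissible} if it is nef and if $P=-\sum e_\Gamma\Gamma$ near $\eta$, with
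$\Gamma$ horizontal and $e_\Gamma\geq0$. Its \emph{multiplicity}
$e(P)=\sum e_\Gamma\deg(P^{c-1}\cdot\Gamma)$ does not depend on the model. If $P$ and $P'$ are
admissible and $P\leq P'$ near $\eta$, then
\begin{equation}\label{mono}
e(P)-e(P')=\sum_{i+j=c-1}\deg\big(P^i\cdot P'^j\cdot(P'-P)\big)
\geq\sum_\Gamma\ord_\Gamma(P'-P)\deg(P^{c-1}\cdot\Gamma).
\end{equation}
We set
$$e_\infty=\inf\ \{e(P)/\delta^c\ :\ \delta\in\Q_{>0},\ P\text{ admissible},\ P\leq L-\delta A\}.$$
This set is not empty. Indeed, take $\delta$ small and $D=\sum a_i'D_i-\delta A$, with
$a'_i\leq a_i$ rational and very close to $a_i$. By \cite{ELMNP1} Proposition 1.5, the base locus
of $|rD|$ is $\Bp(L)$ for $r$ divisible enough. If $F$ is the fixed part of $|rD|$ on a model
resolving its base ideal, then $D-F/r$ is admissible, because $Z$ is a component of $\Bp(L)$.

The heart of the paper is the next statement, in which $X$ is any normal projective variety.

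\begin{prop}\label{key}
If $\langle L^d\cdot Z\rangle>0$, then $e_\infty=0$.
\end{prop}

The singularities only enter through the following form of Izumi's inequality.

\begin{lemme}\label{izumi}
Suppose that $(X,\Delta)$ is klt near $\eta$, with log discrepancies $a(\Gamma)$. There exists
$e_0>0$ such that $-\ord_\Gamma P<a(\Gamma)$ for every admissible $P$ with $e(P)<e_0$ and every
horizontal $\Gamma$.
\end{lemme}

\begin{proof}[$\mathbf{Proof}$]~
If $c=1$, the only horizontal divisor is $Z$, and $e(P)=-\ord_ZP$. Suppose $c\geq2$.
Fix a log resolution $Y_1$ of $(X,\Delta)$ and of the ideal of $Z$, and a very ample divisor $H_1$
on $Y_1$. The fibre of $Y_1$ over $\eta$ is connected and covered by the horizontal divisors
$\Gamma_1,\dots,\Gamma_l$ of $Y_1$. Subtracting the divisor defined by the ideal of $Z$ from a
large multiple of $A$, we get an admissible $P_0$, and $e(P_0)>0$ is the multiplicity of
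$\cO_{X,\eta}$. The letter $C$ denotes positive constants depending only on these data.

Let $P$ be admissible on a model $\mu:Y\to Y_1$, and let $\Gamma$ be horizontal on $Y$. Write
$P_1=\mu_*P=-\sum b_i\Gamma_i$ near $\eta$, and $b=\max b_i$. Let $H_Y$ be ample on $Y$. For
$\varepsilon\in\Q_{>0}$, choose an effective $R_Y\sim_\Q P+\varepsilon H_Y$ with no horizontal
component, and set $R=\mu_*R_Y$. Then
\begin{equation}\label{degR}
0\leq\deg(H_1^{c-2}\cdot R\cdot\Gamma_i)
=-\sum_jb_j\deg(H_1^{c-2}\cdot\Gamma_j\cdot\Gamma_i)+O(\varepsilon).
\end{equation}
Letting $\varepsilon\to0$ gives $b_j\leq Cb_i$ whenever $\Gamma_i$ and $\Gamma_j$ meet over $\eta$.
By connectedness, $b\leq C\min b_i$. The negativity lemma now gives $P\leq P_1\leq (b/C)P_0$
near $\eta$, so that $b^c\leq Ce(P)$ by (\ref{mono}).

Let $\xi$ be the generic point of the centre of $\Gamma$ on $Y_1$, and let $a_1(\Gamma)$ be the log
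discrepancy of $\Gamma$ over $Y_1$. As $Y_1$ is smooth, $\ord_\Gamma S\leq a_1(\Gamma)\mult_\xi S$
for every effective divisor $S$ on $Y_1$ (see \cite{Laz} 9.5.13). The point $\xi$ lies in the
generic fibre of some $\Gamma_i\to Z$, so (\ref{degR}) yields
$\mult_\xi R\leq Cb+O(\varepsilon)$. Moreover
$\mu^*R-R_Y=P_1-P+\varepsilon(\mu^*\mu_*H_Y-H_Y)$. Letting $\varepsilon\to 0$, we obtain
$$-\ord_\Gamma P=-\ord_\Gamma P_1+\ord_\Gamma(P_1-P)\leq Cb\,a_1(\Gamma).$$
Finally $a_1(\Gamma)\leq Ca(\Gamma)$, because near $\eta$ the crepant pull-back of $\Delta$ to
$Y_1$ has simple normal crossings and coefficients $<1$. Thus
$-\ord_\Gamma P\leq Ce(P)^{1/c}a(\Gamma)$.
\end{proof}

Granting Proposition \ref{key}, the theorem follows from the usual global generation argument for
multiplier ideals (used on klt pairs in \cite{CDB}).

\begin{proof}[$\mathbf{Proof\ of\ Theorem\ \ref{main}}$]~
Suppose that $\langle L^d\cdot Z\rangle>0$. Near $\eta$, a multiple of the klt boundary $\Delta$ is
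the divisor of a section of $\cO_X(-kK_X)$. Up to a unit at $\eta$, this section extends to a global
section of $\cO_X(-kK_X+k'A)$ for $k'\gg0$. We may therefore assume that $\Delta$ is effective on $X$
and that $K_X+\Delta$ is $\Q$-Cartier on $X$.

Choose integers $q,T>0$ such that $qA-\sum\theta_iD_i$ is ample for all $\theta_i\in[0,1]$, and
such that $(T-q-n)A-K_X-\Delta$ is ample. By Proposition \ref{key}, there are $\delta$ and an
admissible $P\leq L-\delta A$ such that $e(mP)<e_0$, where $m=T/\delta$. Consider the Cartier
divisor $M=\sum\lceil ma_i\rceil D_i-qA$. Then $mL-M$ is ample, and
$B=M+(q-T)A-mP$ is effective and equal to $-mP$ near $\eta$.

On a log resolution $\pi:Y\to X$ of $\Delta$ and $B$, form the ideal
$$\mathcal{J}=\pi_*\cO_Y(\lceil K_Y-\pi^*(K_X+\Delta)-B\rceil)\subset\cO_X.$$
It is trivial at $\eta$ by Lemma \ref{izumi}. For $0\leq j\leq n$, the divisor
$$M-jA-(K_X+\Delta)-B=(T-q-j)A-(K_X+\Delta)+mP$$
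is nef and big. By Kawamata-Viehweg vanishing on $Y$ and relative to $\pi$, the sheaves
$\mathcal{J}\otimes\cO_X(M-jA)$ have no higher cohomology. Hence $\mathcal{J}\otimes\cO_X(M)$ is
$0$-regular, and so globally generated. Thus $M$ has a section that does not vanish on $Z$.
Since $mL-M$ is ample, this contradicts $Z\subset\Bp(L)$.
\end{proof}

\begin{proof}[$\mathbf{Proof\ of\ Corollary\ \ref{NM}}$]~
Cover $U$ by finitely many affine open subvarieties $V$. For each of them, Chow's lemma provides a
normal projective modification $X_V\to X$ that is an isomorphism over $V$. By Theorem \ref{main},
no component of the augmented base locus of $L$ on $X_V$ meets $V$. By \cite{ELMNP1} Corollary 1.6,
the same holds for a $\Q$-Cartier divisor $L'$ on $X$ close enough to $L$. We take $L'=L$ if $L$ is
Cartier.

Let $x\in V$. On $X_V$, a positive multiple of $L'$ is linearly equivalent to a sum of two effective
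Cartier divisors avoiding $x$, one of which is ample and contains $X_V\setminus V$. The corresponding
section comes from $X$, as $X$ is normal. Its nonvanishing locus is an affine neighbourhood of $x$
contained in $V$. This shows that $L'|_U$ is ample.
\end{proof}

\begin{proof}[$\mathbf{Proof\ of\ Corollary\ \ref{cont}}$]~
If $Z\not\subset\Bp(L)$, there are an ample $\Q$-divisor $A_0$ and an effective $\Q$-Cartier divisor
$B$ not containing $Z$ such that $L-A_0-B$ is ample. Then
$\langle L^d\cdot Z\rangle\geq A_0^d\cdot Z>0$. With Theorem \ref{main}, this proves the first claim.
For the second, Fujita approximation for the restricted linear series (\cite{LM} Lemma 2.16 and
Theorem 3.5) gives $\vol_{X|Z}(D_i)\leq\|D_i^d\cdot Z\|$. If $D-L$ is ample, so is $D-D_i$ for
$i\gg0$, and then $\|D_i^d\cdot Z\|\leq\|D^d\cdot Z\|$. Hence
$\limsup\vol_{X|Z}(D_i)\leq\langle L^d\cdot Z\rangle=0$.
\end{proof}

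\vspace{1em}

It remains to prove Proposition \ref{key}. We begin by collecting the tools.

Two divisors $D\leq D'$ \emph{agree along} a prime divisor $\Gamma$ if $\ord_\Gamma(D'-D)=0$. If they
are moreover nef, then replacing $D$ by $D'$ can only increase an intersection number of nef divisors
on $\Gamma$, or on the generic fibre of $\Gamma\to Z$. We use this without further mention.

Given any two divisors $D$ and $D'$, there is a model on which $D-D'=F_+-F_-$, with $F_+$ and $F_-$
effective and of disjoint supports. Then $\max(D,D')=D'+F_+=D+F_-$ and $\min(D,D')=D-F_+$ are the least
upper bound and the greatest lower bound of $D$ and $D'$. \emph{The maximum of two nef divisors is nef},
since no curve lies in both $F_+$ and $F_-$.

We will use two known results. The first combines \cite{BFJ} Theorem A and Corollary C with
\cite{ELMNP2} Theorems B and C, which are applied only to a divisor on a smooth variety.

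\begin{thm}[\cite{BFJ}, \cite{ELMNP2}]\label{diff}
On a smooth projective variety $Y$ of dimension $n$, the volume is of class $C^1$ on the big cone.
If $D$ is a big $\Q$-divisor and $\Gamma$ a prime divisor on $Y$, then
$$\frac{d}{d\tau}\Big|_{\tau=0}\vol(D+\tau\Gamma)=n\sup_Q\ Q^{n-1}\cdot\Gamma,$$
where $Q$ runs over the nef $\Q$-divisors $Q\leq D$, on models of $Y$, that agree with $D$ along
$\Gamma$.
\end{thm}

The second is the reverse Khovanskii-Teissier inequality. It goes back to work of Xiao and Popovici,
and we quote it from Jiang and Li.

\begin{thm}[\cite{JL} Theorem 1.1]\label{rkt}
If $Q$, $H$ and $P$ are nef divisors on a projective variety of dimension $m$, and $0\leq k\leq m$, then
$$(Q^m)(H^k\cdot P^{m-k})\leq\binom{m}{k}(H^k\cdot Q^{m-k})(Q^k\cdot P^{m-k}).$$
\end{thm}

We also need a variant of the algebraic Morse inequalities of Siu and Angelini (see \cite{Laz} 2.2),
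in which the error term is an intersection number on the divisor that is being added.

\begin{lemme}\label{morse}
Let $N$, $M_1$ and $M_2$ be nef divisors such that $G=M_1-M_2$ is effective. Let $s\in\Q_{>0}$ and
$\alpha=N+sM_1$. Then
$$\vol(N+sG)\geq N^n+ns\,N^{n-1}\cdot G-n^2s^2\,\alpha^{n-2}\cdot(M_1+M_2)\cdot G.$$
\end{lemme}

\begin{proof}[$\mathbf{Proof}$]~
We work on a model $Y$ carrying these divisors. By continuity, we may add the same small ample divisor
to $M_1$ and $M_2$. By homogeneity, we may then suppose that $N$ is integral and that $M_1$ and $M_2$
are very ample. Write $\chi_1=h^0-h^1$. The long exact cohomology sequence shows that $\chi_1$ of an
extension is at least the sum of the values of $\chi_1$ on its two terms. So, for $r$ divisible enough,
$$h^0(Y,r(N+sG))\geq\chi_1(Y,rN)+\sum_{j=1}^{rs}\chi_1(G,rN+jG).$$

Let $T_1\in|M_1|$ and $T_2\in|M_2|$ be general. For every divisor $D$ with integral coefficients,
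restriction to $T_i$ gives $\chi_1(G,D-M_i)\geq\chi_1(G,D)-h^0(G\cap T_i,D)$. Moreover
$h^0(G\cap T_i,D)$ does not increase when $M_1$ or $M_2$ is subtracted from $D$.
As $rN+jG=r\alpha-(rs-j)M_1-jM_2$, we deduce that
$$\chi_1(G,rN+jG)\geq\chi_1(G,r\alpha)-rs\big(h^0(G\cap T_1,r\alpha)+h^0(G\cap T_2,r\alpha)\big).$$
We conclude by asymptotic Riemann-Roch for the nef divisors $N$ and $\alpha$, and by the inequality
$\alpha^{n-1}\cdot G\geq N^{n-1}\cdot G$.
\end{proof}

We are ready for the main argument.

\begin{proof}[$\mathbf{Proof\ of\ Proposition\ \ref{key}}$]~
Set $v=\langle L^d\cdot Z\rangle>0$, and suppose that $e_\infty>0$. Let $H$ be a positive multiple of
$A$ such that $H\geq L+A$. Set $\beta=\binom{n-1}{d}$ and $s=n^{-2}2^{-2n-1}$, and choose a rational
$\lambda\in(0,1)$ with
\begin{equation}\label{lambda}
(c+1)\lambda\,(H^d\cdot Z)<sv/2.
\end{equation}
There are $\delta_0\in\Q_{>0}$, a big admissible divisor $P$, and a $\Q$-Cartier divisor $L_0$ on $X$
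vanishing near $\eta$, such that
$$P\leq L_0\leq L-\delta_0A\qquad\text{and}\qquad 0<e(P)\leq(1+\lambda)e_\infty\delta_0^c.$$
To see this, start with a pair $(\delta,P)$ close to the infimum $e_\infty$, add a small multiple of $A$
to $P$, round the $a_i$ up to nearby rationals, and decrease $\delta$ slightly.

Let $Y_0$ be a model carrying $P$. Write $e=e(P)$, and, for $\Gamma$ horizontal,
$e_\Gamma=-\ord_\Gamma P$ and $d_\Gamma=\deg(P^{c-1}\cdot\Gamma)$. The horizontal divisors with
$d_\Gamma>0$ all appear on $Y_0$. They form a finite set $\cR$, and $e=\sum_{\cR}e_\Gamma d_\Gamma$.

\medskip
\noindent\emph{Step 1: intersection numbers on horizontal divisors.}
Let $\Gamma$ be horizontal, let $0\leq t\leq1$, and let $Q$ be a nef divisor such that $Q\leq tP$ near
$\eta$, and which agrees with $tP$ along $\Gamma$. Then $\deg(Q^{c-1}\cdot\Gamma)\leq t^{c-1}d_\Gamma$.
If $d_\Gamma=0$, it follows that $Q|_\Gamma$ is not big. If $d_\Gamma>0$, we apply Theorem \ref{rkt}
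on $\Gamma$ with $k=d$. We get
\begin{equation}\label{upper}
Q^{n-1}\cdot\Gamma=0\ \text{ if }\Gamma\notin\cR,\qquad
Q^{n-1}\cdot\Gamma\leq\beta t^{c-1}\,Q^d\cdot P^{c-1}\cdot\Gamma\ \text{ if }\Gamma\in\cR.
\end{equation}
If moreover $Q\leq H$ and $\Gamma\in\cR$, then, uniformly in $Q$,
\begin{equation}\label{crude}
Q^d\cdot P^{c-1}\cdot\Gamma\leq d_\Gamma(H^d\cdot Z)+O(t).
\end{equation}
Indeed, by the negativity lemma $Q$ is at most its push-forward to $Y_0$, hence at most the divisor
$H-te_\Gamma\Gamma$ of $Y_0$, with which it agrees along $\Gamma$. Fix $H_0$ on $Y_0$ such that $H_0$ and
$H_0+\Gamma$ are ample. Then $H+te_\Gamma H_0-Q$ is pseudoeffective on the strict transform of $\Gamma$,
so the left side of (\ref{crude}) is at most $(H+te_\Gamma H_0)^d\cdot P^{c-1}\cdot\Gamma$.

We say that a nef divisor $Q$ has \emph{level} $t\geq 0$ if $Q=tP$ near $\eta$, and we set
$$w(Q)=\sum_{\Gamma\in\cR}e_\Gamma\,Q^d\cdot P^{c-1}\cdot\Gamma.$$
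Let $\cN(\varepsilon)$ be the set of nef divisors $Q\leq L+\varepsilon A$ of level at most
$\varepsilon$. Let $w_\infty$ be the decreasing limit of $\sup_{\cN(\varepsilon)}w$ as
$\varepsilon\to0$. It is finite by (\ref{crude}). For every $\varepsilon>0$, there is a $\Q$-Cartier
divisor $D\leq L+\varepsilon A$ on $X$, vanishing near $\eta$, with $D-L$ ample. The divisors
$Q=\pi^*D-B$ in the definition of $\|D^d\cdot Z\|$ have level $0$, and $w(Q)=e\,(Q^d\cdot Z')$ by the
projection formula. Hence
\begin{equation}\label{winf}
w_\infty\geq ev.
\end{equation}

From now on $\delta\in\Q_{>0}$ tends to $0$, all the preceding data being fixed. Choose
$N\in\cN(\delta^2)$, of level $t_0$, with $w(N)=w_\infty+o(1)$. Replacing $N$ by $\max(N,P)$, which
has the same level, we may assume that $N\geq P$. For $t\in[\delta,2\delta]$, set
$$R_t=(1-u_t)N+u_tP,\qquad u_t=\frac{t-t_0}{1-t_0}=t(1+o(1)).$$
Then $R_t$ is nef of level $t$. Keeping only one term in the expansion of $R_t^{n-1}$, we get,
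uniformly in $t$,
\begin{equation}\label{lower}
\sum_{\Gamma\in\cR}e_\Gamma\,R_t^{n-1}\cdot\Gamma\geq\beta t^{c-1}(w_\infty+o(1)).
\end{equation}
It is essential that the same constant $\beta$ appears in (\ref{upper}) and (\ref{lower}).

Finally, set $\gamma=\lambda\delta_0/2$, $\delta_1=(1-\lambda)\delta_0\delta$, and
$$N_1=R_\delta+\gamma\delta A,\qquad B=\delta(L_0-P)\geq0.$$
For $\delta$ small we have $s\delta\leq u_\delta$, and therefore
\begin{equation}\label{room}
P\leq N_1\leq N_1+sB\leq(1-u_\delta)(L+\delta^2A)+u_\delta(L-\delta_0A)+\gamma\delta A\leq L-\delta_1A.
\end{equation}

\medskip
\noindent\emph{Step 2: raising the level from $\delta$ to $2\delta$.}
Let $\Theta=\sum e_\Gamma\Gamma$, the sum being over the horizontal divisors of a model that carries
$P$ and $N$. For $t\in[\delta,2\delta]$, set $E_t=N_1-(t-\delta)\Theta$. The divisor $R_\delta-R_t$ is
a nonnegative multiple of $N-P$, and equals $(t-\delta)\Theta$ near $\eta$. Hence
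$E_t\geq R_t\geq P$, with $E_t=R_t$ near $\eta$. In particular $E_t$ is big.

Let $t$ be rational. Given finitely many nef divisors $\leq E_t$, their maximum with $R_t$ is a nef
divisor $Q\leq E_t$ of level $t$, and $Q\in\cN(2\delta)$. So Theorem \ref{diff} and (\ref{upper}) give
$$-\frac{d}{dt}\vol(E_t)\leq n\beta t^{c-1}(w_\infty+o(1)).$$
By Fujita approximation, there is a nef divisor $N_2\leq E_{2\delta}$ with
$N_2^n\geq\vol(E_{2\delta})-\delta^{c+1}$. Taking a maximum, we may suppose that
$N_2\geq R_{2\delta}$. Then $F=N_1-N_2$ is effective, $F=-\delta P$ near $\eta$, and
\begin{equation}\label{total}
N_1^n-N_2^n\leq W+o(\delta^c),\qquad\text{where }\
W=n\beta w_\infty\int_\delta^{2\delta}t^{c-1}dt\leq2^nn\beta w_\infty\delta^c.
\end{equation}

\medskip
\noindent\emph{Step 3: $\delta A$ is negligible on $F$.}
For $\theta\in[0,1]$, consider the nef classes
$$S_\theta=(1-\theta)N_1+\theta N_2,\qquad
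S'_\theta=(1-\theta)R_\delta+\theta N_2=S_\theta-(1-\theta)\gamma\delta A.$$
We have
$$N_1^n-N_2^n=n\int_0^1S_\theta^{n-1}\cdot F\,d\theta
\geq n\int_0^1(S'_\theta)^{n-1}\cdot F\,d\theta
+n\gamma\int_0^1(1-\theta)\,\delta A\cdot S_\theta^{n-2}\cdot F\,d\theta.$$
Now $S'_\theta\geq R_{(1+\theta)\delta}$, with equality near $\eta$. Discarding the components of $F$
that are not in $\cR$ and using (\ref{lower}), we see that the first term on the right is at least
$W+o(\delta^c)$. By (\ref{total}), the second term is $o(\delta^c)$. Expanding $S_\theta^{n-2}$ writes
it as a sum of nonnegative terms, so
\begin{equation}\label{small}
\delta A\cdot N_1^i\cdot N_2^j\cdot F=o(\delta^c)\qquad\text{for }i+j=n-2.
\end{equation}

\medskip
\noindent\emph{Step 4: lowering the level creates sections.}
Set $G=\min(F,B)$. It is effective, and equal to $-\delta P$ near $\eta$. Fix an integer $h>0$,
independent of $\delta$, such that $hA-L_0$ is ample, and set $A'=h\delta A$. Then $A'-B$ is nef, and
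so are
$$M_1=N_1+A'\qquad\text{and}\qquad M_2=M_1-G=\max(N_2+A',\,N_1+A'-B).$$
On a suitable model, the effective divisors $F-G$ and $B-G$ are disjoint. Thus $(F-G)\cdot(B-G)=0$,
which may be rewritten as
$$M_2\cdot G=(N_2+A')\cdot G+B\cdot(F-G).$$
Let $\alpha=N_1+sM_1=(1+s)N_1+sA'$. Since $A'-B$ is nef and $0\leq G\leq F$, this identity gives
$$\alpha^{n-2}\cdot(M_1+M_2)\cdot G\leq\alpha^{n-2}\cdot(N_1+N_2+2A')\cdot F.$$
Expand the right side. As $(h/\gamma)N_1-A'$ is nef, every term containing $A'$ is $o(\delta^c)$ by
(\ref{small}). The other terms add up to $(1+s)^{n-2}N_1^{n-2}\cdot(N_1+N_2)\cdot F$, which is at most
$2^n(N_1^n-N_2^n)$. By Lemma \ref{morse}, (\ref{total}) and the choice of $s$,
$$\vol(N_1+sG)\geq N_1^n+ns\,N_1^{n-1}\cdot G-\tfrac{s}{2}\,n\beta w_\infty\delta^c+o(\delta^c).$$

On a model carrying all these divisors, write $G=\delta\Theta'+G'$, where
$\Theta'=\sum e_\Gamma\Gamma$ is horizontal, and $G'$ is effective and vanishes near $\eta$.
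We have $N_1^{n-1}\cdot G'\leq N_1^n-N_2^n=O(\delta^c)$ and $N_1^n\geq P^n>0$. The Khovanskii-Teissier
inequality, applied to $N_1$ and to Fujita approximations of $N_1+sG'$, gives
$$\vol(N_1+sG')\leq N_1^n\Big(1+s\frac{N_1^{n-1}\cdot G'}{N_1^n}\Big)^n
=N_1^n+ns\,N_1^{n-1}\cdot G'+o(\delta^c).$$
By (\ref{lower}), $N_1^{n-1}\cdot\delta\Theta'\geq\beta w_\infty\delta^c+o(\delta^c)$. Subtracting, and
using (\ref{winf}), we obtain
\begin{equation}\label{gain}
\vol(N_1+sG)-\vol(N_1+sG')\geq\frac{sv}{2}\,n\beta e\,\delta^c+o(\delta^c).
\end{equation}

\medskip
\noindent\emph{Step 5: there is no room for these sections.}
For $\tau\in[0,s\delta]$, set $E'_\tau=N_1+sG'+\tau\Theta'$. It is big, it equals $(\delta-\tau)P$ near
$\eta$, and $E'_\tau\leq N_1+sB\leq L-\delta_1A$ by (\ref{room}). For $\Gamma\in\cR$, let $\tau_\Gamma$
be the supremum of the rational $\tau\in[0,s\delta]$ for which some nef divisor
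$Q_\Gamma\leq E'_\tau$ agrees with $E'_\tau$ along $\Gamma$. The value $\tau=0$ qualifies, with
$Q_\Gamma=N_1$.

Choose such a pair $(\tau,Q_\Gamma)$ for each $\Gamma\in\cR$, and let $P'$ be the maximum of $N_1$ and
of the $Q_\Gamma$. It is nef, and $\delta P\leq P'\leq0$ near $\eta$, so it is admissible. As
$P'\leq L-\delta_1A$, we have $e(P')\geq e_\infty\delta_1^c$. Apply (\ref{mono}) to $N_1\leq P'$, and
let each $\tau$ tend to $\tau_\Gamma$. We find
$$\delta^{c-1}\sum_{\Gamma\in\cR}\tau_\Gamma e_\Gamma d_\Gamma\leq e\delta^c-e_\infty\delta_1^c
\leq e\delta^c\Big(1-\frac{(1-\lambda)^c}{1+\lambda}\Big)\leq(c+1)\lambda\,e\,\delta^c.$$
On the other hand, Theorem \ref{diff}, (\ref{upper}) and (\ref{crude}) show that, for rational $\tau$,
$$\frac{d}{d\tau}\vol(E'_\tau)\leq n\beta\delta^{c-1}
\sum_{\Gamma\in\cR,\ \tau_\Gamma\geq\tau}e_\Gamma\big(d_\Gamma(H^d\cdot Z)+O(\delta)\big).$$
Integrating over $[0,s\delta]$, we get
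$$\vol(N_1+sG)-\vol(N_1+sG')\leq(c+1)\lambda\,(H^d\cdot Z)\,n\beta e\,\delta^c+o(\delta^c).$$
By (\ref{lambda}), this contradicts (\ref{gain}) when $\delta$ is small.
\end{proof}

To finish, we observe that Corollaries \ref{NM} and \ref{cont} remain true if the variety is only of
klt type outside a finite set. This follows from the next statement, a variant of a classical theorem
of Zariski (compare \cite{ELMNP2} Proposition 1.1).

\begin{prop}\label{points}
If $L$ is an $\R$-Cartier divisor on a normal projective variety $X$ of positive dimension, then
$\Bp(L)$ has no isolated point.
\end{prop}

\begin{proof}[$\mathbf{Proof}$]~
Suppose that $x$ is such a point, and let $A$ be ample. Choose a $\Q$-Cartier divisor $D$ with $L-D$
ample, and an integer $r$, such that the base ideal $\mathfrak{a}$ of $|rD|$ has zero set $\Bp(L)$.
Choose $\varepsilon\in\Q_{>0}$ such that $L-D-\varepsilon A$ is ample. On the blow-up of
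$\mathfrak{a}$, with exceptional divisor $E$, the divisor $r(D+\varepsilon A)-E$ is ample. By Serre
vanishing, $H^1(X,\mathfrak{a}^j\otimes\cO_X(jr(D+\varepsilon A)))=0$ for $j$ large and divisible.
As $x$ is isolated in the zero set of $\mathfrak{a}^j$, some section of $jr(D+\varepsilon A)$ does not
vanish at $x$. Hence $x\notin\Bp(L)$, which is absurd.
\end{proof}

\end{document}
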